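# Hyper-bent functions beyond Dillon's class

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n>4$, the known hyper-bent functions on $\mathbb F_{2^n}$ all lie in Dillon's partial spread class. We construct others, starting at $n=22$, and show that most of them are not EA-equivalent to a function in that class. We classify all hyper-bent functions for a set of even $n$ of density one. For these $n$, and for every $n\equiv2\pmod 4$, we determine exactly when functions outside Dillon's class exist.

## 1. Introduction

Let $n=2m\ge4$, $K=\mathbb F_{2^n}$ and $N=2^n-1$. Boolean functions take values in $\{0,1\}\subset\mathbb Z$. Replacing $f$ by $1-f$ if necessary, we assume $f(0)=0$. Write $|f|$ for the weight of $f$. The function $f$ is *hyper-bent* if
$$W_f(a,k)=\sum_{x\in K}(-1)^{f(x)+\mathrm{Tr}(ax^k)}=\pm2^m$$
for all $a\in K$ and all $k$ coprime to $N$.

A *line* is a set $u\mathbb F_{2^m}$ with $u\neq0$. We say that $f$ has *Dillon type* if it is constant on each punctured line and $|f|=2^{m-1}(2^m-1)$.

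### Previous results

Youssef and Gong [YG] introduced hyper-bent functions and constructed those of Dillon type. Carlet and Gaborit [CG] identified these with Dillon's class $\mathcal{PS}_{ap}$, up to scaling of the variable. Later constructions, such as [ChG, MF, HP], decide which trace polynomials belong to this class.

Kuz'min, Markov, Nechaev and Shishkov [KMNS] proved that every hyper-bent function has Dillon type if $m>2$ and $2^m-1$ is prime, or if $m\in\{4,9,25,27\}$. Other hyper-bent functions exist for $n=4$. They left open whether any exist for $n>4$, and to my knowledge this has remained open.

Tang, Han, Wang, Zhang and Qi [T+] proved that Mesnager's binomials with $m$ even are bent when the associated Kloosterman sum equals 4. These functions do not have Dillon type, so they were natural candidates. Those authors conjectured, from computations for $m=4,6,8,10$, that they are not hyper-bent.

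### New results

For odd $d$, let $\langle2\rangle_d$ be the subgroup of $(\mathbb Z/d)^*$ generated by 2, and let $o(d)$ be its order. A pair of primes $(p,\ell)$ is **admissible** for $n$ if
$$p\mid2^m+1,\qquad \ell\mid2^m-1,\qquad o(p)=p-1,\qquad \gcd(p-1,o(\ell))=1,\qquad p\in\langle2\rangle_\ell .$$
Examples are $(3,23)$ for $n\equiv22\pmod{44}$, $(11,7)$ for $n\equiv30\pmod{60}$, and $(29,7)$ for $n\equiv84\pmod{168}$.

**Theorem 1 (new functions).** *Let $(p,\ell)$ be admissible, let $\gamma$ generate $K^*$, and let $h:\mathbb Z/\ell\to\{0,1\}$ be nonconstant. Let $E$ be a set of $2^{m-1}-(2^m+1)/p$ residues modulo $2^m+1$, none congruent to $\pm1$ modulo $p$. Then*
$$f_{h,E}(\gamma^t)=\begin{cases}h(t\bmod \ell)&t\equiv1\pmod p,\\ 1-h(t\bmod\ell)&t\equiv-1\pmod p,\\ \mathbf 1_E(t\bmod (2^m+1))&\text{otherwise}\end{cases}$$
*is hyper-bent and does not have Dillon type. For fixed $h$, the proportion of sets $E$ for which $f_{h,E}$ is EA-equivalent to a function of Dillon type is less than $2^{-50}$.*

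For a prime $l\mid N$, let $i(l)$ be the index of $\langle-1,2\rangle$ in $(\mathbb Z/l)^*$. Let $\kappa$ be the number of primes $l\mid N$ with $i(l)=1$. Call $l$ *special* if $i(l)\le2^\kappa$, and let $B$ be the largest divisor of $N$ composed of special primes. Call $n$ **regular** if it has a prime factor $\rho>200B^2$ that does not divide $N$.

**Theorem 2 (classification).** *The regular $n$ have density one among the even integers. Suppose that $n$ is regular, or $m$ is an odd prime, or $m\ge4$ is a power of 2. Then $f$ is hyper-bent if and only if*

1. *$|f|=2^{m-1}(2^m-1)$, and*
2. *on $K^*$, $f$ is a complex linear combination of multiplicative characters whose Gauss sums are rational.*

**Theorem 3 (when Dillon's class is everything).** *Suppose that $m$ is odd, or $m\ge4$ is a power of 2, or $n$ is regular. Then a hyper-bent function not of Dillon type exists if and only if $n$ has an admissible pair.*

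If $8\mid n$, every prime dividing $2^m+1$ is $1\bmod 8$, so there is no admissible pair. Thus both alternatives in Theorem 3 occur on sets of positive lower density. We also prove the conjecture of [T+].

**Corollary 4.** *For even $m\ge4$, $a\in K^*$ and $b\in\mathbb F_4^*$, the function $\mathrm{Tr}^n_1(ax^{2^m-1})+\mathrm{Tr}^2_1(bx^{N/3})$ is not hyper-bent.*

The conclusions of Theorems 2 and 3 fail for $n=4$. I do not know whether they hold for all the remaining $n>4$, which form a set of density zero.

## 2. A divisibility criterion

Put $\psi(x)=(-1)^{\mathrm{Tr}(x)}$. For a character $\chi$ of $K^*$ put
$$g(\chi)=\sum_{x\ne0}\chi(x)\psi(x),\qquad \hat f(\chi)=\sum_{x\neq0}f(x)\bar\chi(x).$$
The *spectrum* of $f$ is the set of orders of the characters $\chi$ with $\hat f(\chi)\neq0$. Since $N$ is odd, an integer-valued function on $K^*$ is divisible by $2^j$ if and only if all its Fourier coefficients are divisible by $2^j$ in $\mathbb Z[\zeta_N]$.

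Let $\mathfrak P$ be a prime of $\mathbb Z[\zeta_N]$ above 2, with Teichmüller character $\tau$. Stickelberger's theorem says that $v_{\mathfrak P}(g(\tau^{-j}))$ is the binary weight $\mathrm{wt}(j)$, for $0<j<N$. For $1<d\mid N$ and $k\in(\mathbb Z/d)^*$ define
$$s_d(k)=\mathrm{wt}(kN/d)-m=\sum_{j=0}^{n-1}\Big(\Big\{\frac{2^jk}{d}\Big\}-\frac12\Big),\qquad\delta(d)=\max_k|s_d(k)|.\tag{1}$$
We have $s_d(2k)=s_d(k)$ and $s_d(-k)=-s_d(k)$. Hence the least valuation of a Gauss sum of order $d$ is $m-\delta(d)$.

Call $d$ **pure** if $d=1$ or $\delta(d)=0$. We record three facts.

- Every divisor of $2^m+1$ is pure, since then $s_d(k)=s_d(2^mk)=-s_d(k)$.
- If $d>1$ and $o(d)$ is odd, then $d$ is not pure. Indeed $n/o(d)$ divides $\mathrm{wt}(N/d)$ but not $m$.
- The order of $\chi$ is pure if and only if $g(\chi)\in\mathbb Q$. For a pure order $d>1$, the algebraic integer $g(\chi)/2^m$ has all conjugates of modulus 1, so it is a root of unity in $\mathbb Q(\zeta_d)$. It is fixed by $\sigma_2:\zeta_d\mapsto\zeta_d^2$, so it equals $\pm1$. The converse is clear.

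The next lemma uses the 2-adic method of [LL] and [T+].

**Lemma 5.** *The function $f$ is hyper-bent if and only if $|f|=2^{m-1}(2^m\pm1)$ and $2^{\delta(d)}\mid\hat f(\chi)$ for every $\chi$ of order $d>1$.*

*Proof.* The weight condition says that $W_f(0,k)=\pm2^m$. Assume it. For $a\ne0$ we have $W_f(a,k)=-2S_k(a)$, where $S_k(a)=\sum_xf(x)\psi(ax^k)$. By Parseval's identity, $f$ is hyper-bent if and only if every $W_f(a,k)$ is an odd multiple of $2^m$. Equivalently, $2^m$ divides $S_k-2^{m-1}$ on $K^*$ for every $k$.

The trivial Fourier coefficient of $S_k-2^{m-1}$ is $-|f|-2^{m-1}N$, which is divisible by $2^m$. The coefficient at $\chi\neq1$ is $g(\bar\chi)\hat f(\chi^{-k})$. As $\chi$ of order $d$ and $k$ vary, $\bar\chi$ and $\chi^{-k}$ run independently over the characters of order $d$. So the condition is that $v_{\mathfrak P}(\hat f(\chi))\ge\delta(d)$ for all such $\chi$ and all $\mathfrak P$. Since 2 is unramified, this is the stated condition. ∎

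*Proof of Corollary 4.* Write $K^*=U\times V$ with $|U|=2^m+1$ and $V=\mathbb F_{2^m}^*$. Since $3\mid 2^m-1$, the two trace terms are functions $A_1$ on $U$ and $A_2$ on $V$. As integers, $f=A_1+A_2-2A_1A_2$. For $\chi_1=\tau^{2^m-1}$ and $\chi_2=\tau^{N/3}$,
$$\hat f(\chi_1\chi_2)=-2\sum_{u\in U}A_1(u)\bar\chi_1(u)\sum_{v\in V}A_2(v)\bar\chi_2(v).$$
The two sums reduce to $a$ and $b$ modulo $\mathfrak P$, so $4\nmid\hat f(\chi_1\chi_2)$.

The character $\chi_1\chi_2$ has order $d=3(2^m+1)$. The integer $N/d=(2^m-1)/3$ has weight $m/2$, so $\delta(d)\ge m/2\geq2$. Now apply Lemma 5. ∎

Divisibility forces vanishing when it exceeds a size bound, as in Turyn's method [Tu]. Let $\omega(c)$ be the number of distinct prime factors of $c$.

**Lemma 6.** *Let $f$ be hyper-bent, and let $c>1$ and $t$ satisfy $ct\mid N$. Suppose that $2^{\delta(e)}>2^{\omega(c)-1}t$ for every $e$ with $c\mid e\mid N/t$. Then no such $e$ is in the spectrum of $f$.*

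*Proof.* For each prime $l\mid c$, take $y_l\in K^*$ of order $l^{v_l(N)-v_l(c)+1}$. Let
$$L=\Big(\sum_{y^t=1}[y]\Big)\prod_{l\mid c}(1-[y_l])\in\mathbb Z[K^*]$$
act on functions by translation. A character of order $e$ is nonzero on $L$ exactly when $c\mid e\mid N/t$. By Lemma 5, $Lf$ is divisible by the least of the corresponding numbers $2^{\delta(e)}$. But its values have modulus at most $2^{\omega(c)-1}t$. Hence $Lf=0$. ∎

### Witnesses

We identify each Dirichlet character with its primitive character. A character *modulo $d$* is one whose conductor divides $d$. It is *ramified* at $l$ if $l$ divides its conductor, in which case its value at $l$ is 0.

Call $\theta$ *eligible* if $\theta(-1)=-1$ and $\theta(2)=1$. A **witness** for $d$ is an eligible character $\theta$ modulo $d$ with $\theta(l)\ne1$ for every prime $l\mid d$. The first assertion below is Aoki's purity criterion (see [Mo]).

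**Lemma 7.** *A divisor $d$ of $N$ is nonpure if and only if it has a witness. If a witness is ramified at $P$, then $s_d(k)$ is not a function of $k$ modulo the prime-to-$P$ part of $d$.*

*Proof.* The sum $\sum_ks_d(k)\theta(k)$ over $(\mathbb Z/d)^*$ vanishes unless $\theta$ is eligible. For eligible $\theta$, (1) and the standard formula for imprimitive Bernoulli numbers show that it equals
$$nB_{1,\theta}\prod_{l\mid d}(1-\theta(l)).$$
Both claims follow, since $B_{1,\theta}\ne0$ for odd $\theta$. ∎

In particular, for a prime $p\nmid e$ with $pe\mid N$,
$$o(p)=p-1,\quad\gcd(p-1,o(e))=1,\quad p\in\langle2\rangle_e\quad\Longrightarrow\quad pe\text{ is pure}.\tag{2}$$
Indeed $\langle2\rangle_{pe}=(\mathbb Z/p)^*\times\langle2\rangle_e$. So every eligible $\theta$ modulo $pe$ is unramified at $p$ and has $\theta(p)=1$. Pure Gauss sums of this kind go back to Evans [Ev].

## 3. Proof of Theorem 1

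The punctured lines are the classes of $t$ modulo $2^m+1$. The two classes $t\equiv\pm1\pmod p$ together contribute $N/p$ to the weight. Therefore
$$|f_{h,E}|=N/p+(2^m-1)|E|=2^{m-1}(2^m-1).$$

Let $\mu$ be the mean of $h$. Put $\varepsilon(t)=\pm1$ for $t\equiv\pm1\pmod p$, and $\varepsilon(t)=0$ otherwise. Then
$$f_{h,E}(\gamma^t)=\varepsilon(t)(h(t)-\mu)+\big(\text{a function of }t\bmod (2^m+1)\big).$$
Both $\varepsilon$ and $h-\mu$ have mean zero, so their product involves only characters of order $p\ell$. By (2), every order in the spectrum is pure. Lemma 5 now shows that $f_{h,E}$ is hyper-bent. It is not constant on the punctured lines with $t\equiv1\pmod p$, so it does not have Dillon type.

**Inequivalence.** First, $m\ge11$. Otherwise $(p-1)o(\ell)\mid2m\le20$ forces $p\in\{3,5\}$ and $\ell\in\{7,31,73,127\}$, and then $p\notin\langle2\rangle_\ell$.

There are $M=(2^m+1)(p-2)/p$ lines available for $E$, and $|E|=(M-1)/2$. So there are at least $2^M/(M+1)\ge2^{M-m}$ choices of $E$.

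An EA-equivalence has the form $f_{h,E}(x)\equiv f_0(Ax+c)+\lambda(x)\pmod 2$, with $f_0$ of Dillon type, $A\in GL_n(\mathbb F_2)$ and $\lambda$ affine. There are fewer than $2^{(n+1)^2}$ triples $(A,c,\lambda)$. Fix one that occurs. Call the preimages of the lines under $x\mapsto Ax+c$ *flats*. They pass through a common point $z$.

*At most $2^{m/2}+1$ flats are lines.* Suppose more are. Then $z=0$, and the lines and the flats are two Desarguesian spreads. Use three common members as $x=0$, $y=0$ and $y=x$ in $\mathbb F_2^m\oplus\mathbb F_2^m$. Each spread then consists of $x=0$ and the graphs of the elements of a field of $2^m$ matrices. Two distinct such fields share at most $2^{m/2}$ elements, so the spreads coincide.

Now $\lambda$ is constant on each available punctured line, and hence constant. This makes $f_{h,E}$ constant on all punctured lines, a contradiction.

Join two lines if they meet a common flat outside $\{0,z\}$, and consider the connected components. A line that is not a flat meets, outside $\{0,z\}$, a flat $\Phi$ that is not a line. Every line contains at most half of $\Phi$. The intersections of $\Phi$ with two distinct lines have independent directions, so all lines but one meet $\Phi$ in at most $2^{m/2}$ points. The component of the original line therefore has at least $(2^{m-1}-2)/2^{m/2}\ge2^{m/2}/3$ members.

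If $E$ and $E'$ arise from the fixed triple, then $f_{h,E}+f_{h,E'}\bmod 2$ is constant on each flat with $z$ removed. So $E\triangle E'$ is a union of components consisting of available lines. There are at most $2^{m/2}+1+3M2^{-m/2}$ such components.

Since $M\ge(2^m+1)/3$, the proportion in the theorem is at most $2^{-R}$, where
$$R=\frac{2^m+1}3-2^{m/2+1}-2-m-(2m+1)^2>50\qquad(m\ge11).\qquad∎$$

## 4. Theorem 2 for regular $n$

For every $n$, conditions 1 and 2 are sufficient by Lemma 5. If $m$ has an odd prime factor $\rho$, then condition 2 implies condition 1 for hyper-bent $f$. To see this, take a prime $l\mid2^\rho-1$. It is nonpure, so $\hat f(\chi)=0$ for $\chi$ of order $l$. Hence $l$ divides $|f|$, which excludes $|f|=2^{m-1}(2^m+1)$.

So we must show that every order in the spectrum is pure. We first bound $\delta(d)$ from below, using Cassels' mean square [Ca].

**Lemma 8.** *If $d$ has a witness ramified at $P$ and $o(P)<P-1$, then $4^{\delta(d)}>o(P)/2$.*

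*Proof.* Put $r=o(P)<P/2$. For $\chi$ of order $d$, the number $\alpha=g(\chi)/2^{m-\delta(d)}$ is an algebraic integer fixed by $\sigma_2$.

Let $\mathcal M(\beta)$ be the mean of the squared moduli of the conjugates of $\beta$. Then $\mathcal M(\alpha)=4^{\delta(d)}$, and $\mathcal M(\beta)\ge1$ for every nonzero algebraic integer $\beta$.

Let $d'$ be the prime-to-$P$ part of $d$. Let $j$ be least with $\alpha\in\mathbb Q(\zeta_{P^jd'})$. By Lemma 7 and Stickelberger's theorem, $j\ge1$.

Suppose $j\ge2$. Write $\alpha=\sum_{i=0}^{P-1}a_i\zeta_{P^j}^i$ with $a_i\in\mathbb Z[\zeta_{P^{j-1}d'}]$. Orthogonality gives $\mathcal M(\alpha)=\sum\mathcal M(a_i)$. The set $\{i\ne0:a_i\ne0\}$ is nonempty and stable under doubling modulo $P$. Hence $\mathcal M(\alpha)\ge r$.

Suppose $j=1$. Write uniquely $\alpha=\sum_{i\bmod P}a_i\zeta_P^i$ with $a_i\in\mathbb Z[\zeta_{d'}]$ and $a_0=0$. Then $a_{2i}=\sigma_2(a_i)$, and orthogonality gives
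$$(P-1)\mathcal M(\alpha)=\sum_{i<i'}\mathcal M(a_i-a_{i'}).$$
Partition $\mathbb Z/P$ by the value of $a_i$. Doubling permutes the parts.

If all parts have size below $P/2$, at least $P^2/4>rP/2$ terms of the sum are nonzero. Otherwise the largest part is stable under doubling. Its complement contains a nonzero residue, because $\alpha\notin\mathbb Q(\zeta_{d'})$, and so has at least $r$ elements. Again more than $rP/2$ terms are nonzero. ∎

The next lemma is a form of the uncertainty principle (compare [LS]).

**Lemma 9.** *Let $Y$ be a finite set of primes at which $\theta$ is unramified and different from 1. Let $H$ be a finite group of Dirichlet characters with $|H|>2^{|Y|}$. Then some $\eta\in H\setminus\{1\}$ satisfies $(\theta\eta)(l)\neq1$ for all $l\in Y$.*

*Proof.* Let $\eta^{(l)}$ be $\eta$ with its component at $l$ removed. The function
$$\eta\mapsto\prod_{l\in Y}\big(1-\theta(l)\eta^{(l)}(l)\big)$$
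is nonzero at $\eta=1$. It is a combination of at most $2^{|Y|}$ characters of $H$, whereas a function supported at one point involves all $|H|$ characters. So it is nonzero at some $\eta\ne1$. For this $\eta$, each $(\theta\eta)(l)$ is either 0 or $\theta(l)\eta^{(l)}(l)\ne1$. ∎

**Lemma 10.** *Let $d\mid N$. Suppose some eligible $\theta$ modulo $d$ has $\theta(l)\ne1$ for all special $l\mid d$. Then $d$ has a witness ramified at every nonspecial prime dividing $d$.*

*Proof.* Choose such a $\theta$ ramified at as many primes as possible. Suppose it is unramified at a nonspecial $P\mid d$. Let $Y$ be the set of special primes dividing $d$ at which $\theta$ is unramified.

Let $H$ be the product, over $l\in Y\cup\{P\}$, of the groups of characters modulo $l$ that are trivial at $-1$ and 2. Then $|H|\ge2^{|Y|-\kappa}i(P)>2^{|Y|}$. Lemma 9 gives a character $\theta\eta$ that satisfies the hypothesis and is ramified at more primes, a contradiction. ∎

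**Lemma 11.** *If $n$ is regular, then $2^{\delta(d)}>10B$ for every nonpure $d\mid N$.*

*Proof.* Let $\rho$ be as in the definition of regularity. If $\rho\nmid o(d)$, the $n$ binary digits of $kN/d$ form $\rho$ equal blocks. Then $\rho\mid s_d(k)$ for all $k$, so $\delta(d)\ge\rho$.

Otherwise, since $\rho\nmid d$, some prime $P\mid d$ has $\rho\mid o(P)$. As $P>\rho>B$, it is not special. Lemmas 7, 10 and 8 give $4^{\delta(d)}>\rho/2>100B^2$. ∎

To apply Lemma 6, we need nonpurity to be detected by few primes.

**Lemma 12.** *Let $d\mid N$ be nonpure, and write $d=bd'$ with $b=\gcd(d,B)$. There is $c\mid d'$ with $\omega(c)\le2\omega(b)+2$ such that every $e$ with $bc\mid e\mid Nb/B$ is nonpure.*

*Proof.* Take a witness $\theta=\beta\theta'$, with $\beta$ modulo $b$ and $\theta'$ modulo $d'$. For a prime $\pi$, a subscript $\pi$ denotes the part of a character that has $\pi$-power order. For each prime $l\mid b$, choose a prime $\pi(l)$ with $\theta_{\pi(l)}(l)\ne1$. Let $\Pi$ consist of 2 and the primes $\pi(l)$.

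For $\pi\in\Pi$, let $\Gamma_\pi\le(\mathbb Z/d')^*$ be generated by 2, by the primes $l$ with $\pi(l)=\pi$, and also by $-1$ if $\pi=2$. Let $r_\pi$ be the number of these generators. Then $\sum r_\pi\le2\omega(b)+2$.

The $\pi$-part of the dual of $\Gamma_\pi$ has rank at most $r_\pi$. It is generated by restrictions of characters of $\pi$-power order modulo the prime powers dividing $d'$. By Burnside's basis theorem, at most $r_\pi$ of these suffice. So there is a character $\lambda_\pi$ modulo $d'$, of $\pi$-power order and ramified at no more than $r_\pi$ primes, that agrees with $\theta'_\pi$ on $\Gamma_\pi$.

Let $c$ be the conductor of $\prod\lambda_\pi$. The character $\prod_{\pi\in\Pi}\beta_\pi\lambda_\pi$ modulo $bc$ is eligible. Its value at each prime $l\mid b$ differs from 1, because this holds for its $\pi(l)$-part. The special primes dividing $e$ are exactly those dividing $b$. So $e$ is nonpure by Lemmas 10 and 7. ∎

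**The classification.** Let $n$ be regular, $f$ hyper-bent and $d$ nonpure. Take $b$ and $c$ from Lemma 12. We have $bc>1$, since $bc$ is nonpure. Also
$$2^{\omega(bc)-1}\frac Bb\le2B\,\frac{8^{\omega(b)}}b\le2B\cdot\frac83\cdot\frac85\cdot\frac87<10B.$$
By Lemma 11, Lemma 6 applies with $bc$ in place of $c$ and $t=B/b$. Hence $d$ is not in the spectrum of $f$. ∎

**Density.** Call a function $\phi(n)$ *essentially bounded* if the upper density of $\{n:\phi(n)>y\}$ tends to 0 as $y\to\infty$. Erdős and Wagstaff [EW] proved that the upper density of the integers having a divisor $l-1>y$, with $l$ prime, tends to 0 as $y\to\infty$. So for fixed $j$, the largest prime $l$ with $l-1\mid j!\,n$ is essentially bounded.

Every prime $l\mid N$ satisfies $l-1\mid i(l)n$. Hence $\kappa$ is essentially bounded, and then so is the largest special prime. Since $v_l(N)\le v_l(2^{l-1}-1)+v_l(n)$, the number $B$ is essentially bounded too.

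For fixed $y$, almost every $n$ has a prime factor $\rho>y$. If such a $\rho$ divides $N$, then $\rho\,o(\rho)\mid n$. The integers for which this happens have upper density at most $\sum_{\rho>y}1/(\rho\log_2\rho)$, which tends to 0. So almost every even $n$ is regular. ∎

## 5. Theorem 3 for odd $m$ and for regular $n$

By Theorem 1, it remains to treat the case with no admissible pair. Call the primes dividing $2^m+1$ *plus primes*, and those dividing $2^m-1$ *minus primes*.

Given $d\mid N$, call a prime $l\mid d$ *free* if some odd prime $\pi$ either divides $(l-1)/o(l)$, or divides both $o(l)$ and $o(l')$ for another prime $l'\mid d$. Then:

> (F) There is a character $\xi$ modulo $d$, of odd order, with $\xi(2)=1$, that is ramified at every free prime.

We build $\xi_\pi$ separately for each odd $\pi$. If $\pi$ divides at least two of the orders $o(l)$, choose components at those $l$ whose values at 2 are nontrivial $\pi$-th roots of unity with product 1. At each remaining $l$ with $\pi\mid(l-1)/o(l)$, choose a component of order $\pi$ that is trivial at 2. This proves (F).

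**Lemma 13.** *Suppose that $n$ has no admissible pair, and that $d\mid N$ has a minus prime factor. Then $d$ is nonpure in each of the following cases:*

*(a) $d$ has exactly one minus prime factor and at least one plus prime factor;*

*(b) $m$ is odd.*

*Proof.* A witness for the radical of $d$ is a witness for $d$, so assume $d$ is squarefree.

(a) Let $\ell$ be the minus prime. Take an odd character $\theta_\ell$ modulo $\ell$ of 2-power order, and put $z=\theta_\ell(2)^{-1}$. Then $z^m=1$.

Let $e=v_2(n)$. Every plus prime $P$ has $v_2(o(P))=e$. So each $2^e$-th root of unity $z_P$ equals $\theta_P(2)$ for some character $\theta_P$ modulo $P$ of 2-power order.

Suppose we can write $z=\prod z_P$ over the plus primes $P\mid d$, with $z_P=1$ only when $P$ is free or $P\equiv1\pmod8$. If $z_P=1$ and $P\equiv1\pmod 8$, take $\theta_P$ to be the Legendre symbol. The product $\prod\theta_P$ is even, because $-1\equiv2^m$ modulo each $P$. So $\xi\theta_\ell\prod\theta_P$ is eligible and ramified at every prime of $d$. It is therefore a witness.

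Such a factorization exists if some $P$ is free or $1\bmod8$. It also exists if $z\neq1$, since then $e\ge2$.

In the remaining case $z=1$, so $o(\ell)$ is odd. Every plus prime $P\mid d$ is nonfree and $\pm3\bmod8$. Thus $o(P)=P-1$ and $\gcd(P-1,o(\ell))=1$. Since $(P,\ell)$ is not admissible, $P\notin\langle2\rangle_\ell$. A character modulo $\ell$ with kernel $\langle2\rangle_\ell$ is then a witness.

(b) Now $o(l)$ is odd for minus primes and twice an odd number for plus primes. No prime factor of $N$ is $5\bmod8$.

Call a prime $t\mid d$ *tight* if it is nonfree and $t\equiv3\pmod4$. Every prime of $d$ is free, tight, or $1\bmod 8$. For a tight minus prime $t$, the group $\langle2\rangle_t$ is the group of squares. A tight plus prime $p$ has $o(p)=p-1$ coprime to $o(\ell)$ for every minus prime $\ell\mid d$. Hence
$$p\notin\langle2\rangle_\ell\quad\text{for all such }p\text{ and }\ell.\tag{3}$$

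*It suffices to find $\xi$ as in (F) and an eligible $\theta$ modulo $d$, of 2-power order, such that no tight $t$ has $\theta(t)=\xi(t)=1$.*

Indeed, fix $\xi$ and choose such a $\theta$ ramified at as many primes as possible. Suppose it is unramified at a prime $P\mid d$ with $P\equiv1\pmod 8$. Let $Y$ be the set of tight primes $t$ with $\xi(t)=1$ at which $\theta$ is unramified.

There are at least $8\cdot2^{|Y|}$ characters of 2-power order modulo $P\prod_{t\in Y}t$. They take values $\pm1$ at $-1$ and at 2, so at least $2^{|Y|+1}$ of them are trivial at both. Lemma 9 then contradicts the choice of $\theta$. So $\theta$ is ramified at all primes of $d$ that are $1\bmod8$, and $\theta\xi$ is a witness.

*Case 1: $p\in-\langle2\rangle_\ell$ for every tight plus prime $p$ and every minus prime $\ell\mid d$.*

If there are tight minus primes, let $\theta$ be a witness for their product. One exists because 2 has odd order modulo that product. It is quadratic, because 2 generates the squares modulo that product. If there are no tight minus primes, take any odd character of 2-power order modulo a minus prime of $d$.

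Each component of $\theta$ is trivial at 2. So $\theta(p)=\theta(-1)=-1$ for every tight plus prime $p$, and $\theta$ has the required property.

*Case 2: otherwise.* By (3), there are a tight plus prime $p$ and a minus prime $\ell\mid d$ with $p\notin\pm\langle2\rangle_\ell$. This $\ell$ is not tight.

Let $\theta$ be the product of the Legendre symbols of all tight primes other than $p$. Multiply it by the Legendre symbol of $p$ if this is needed to make $\theta(2)=1$. Then multiply it by an odd character modulo $\ell$ of 2-power order if this is needed to make $\theta$ odd. Only the condition at $p$ remains to be met.

Choose a character $\eta$ modulo $\ell$, of prime-power order, with $\eta(-1)=\eta(2)=1$ and $\eta(p)\ne1$. If its order is even, one of $\theta$ and $\theta\eta$ works. If its order is odd, consider $\xi$, $\xi\eta$ and $\xi\eta^2$. At most one of them is unramified at $\ell$, and at most one equals 1 at $p$. A remaining one works. ∎

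Now let $f$ be hyper-bent, and suppose that $n$ has no admissible pair.

**Odd $m$.** By Lemma 13(b), Lemma 6 applies with $t=1$ and $c$ any minus prime. So the spectrum consists of divisors of $2^m+1$, and $f$ is constant on punctured lines. Then $2^m-1$ divides $|f|$, so $f$ has Dillon type. ∎

**Regular $n$.** Write $K^*=U\times V$ as before. For $u,u'\in U$ and a generator $v$ of $V$, put
$$w(X)=\sum_{j=0}^{2^m-2}\big(f(uv^j)-f(u'v^j)\big)X^j.$$
In the Fourier expansion of $f$, the characters trivial on $U$ cancel from this difference. By Theorem 2 and Lemma 13(a), $w$ therefore vanishes at every root of unity whose order is a prime power $l^a>1$ dividing $2^m-1$.

So the product of the corresponding cyclotomic polynomials divides $w$. Evaluating at 1, as in [CM], gives $2^m-1\mid w(1)$.

Thus the weights of $f$ on all lines are congruent to one residue $r$ modulo $2^m-1$. By Theorem 2, $(2^m+1)r\equiv|f|\equiv0$, so $r\equiv0$. Hence $f$ is constant on every punctured line, and has Dillon type. ∎

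## 6. The remaining cases

### Powers of two

Let $m\ge4$ be a power of 2. We show that every hyper-bent $f$ has Dillon type, which gives Theorems 2 and 3 in this case.

Here $N$ is a product of Fermat numbers. Two primes $P,P'\mid N$ divide the same Fermat number exactly when $o(P)=o(P')$. All prime factors of $N$ other than 3 and 5 are $1\bmod8$.

We claim that $\delta(d)\ge2$ whenever $d$ has prime factors from two different Fermat numbers. Choose $P\mid d$ with $o(P)=2^e$ maximal. If $e=2$, then $d=15$ and $\delta(d)=n/4\ge2$.

Let $e\ge3$. Choose an odd character $\theta_1$ modulo the product of the primes $l\mid d$ with $o(l)<2^e$, ramified at whichever of 3 and 5 divide $d$. Choose $\theta_2$ modulo $P$ with $\theta_2(2)=\theta_1(2)^{-1}$. It is even, because $-1\equiv2^{2^{e-1}}\pmod P$. Multiply $\theta_1\theta_2$ by the Legendre symbols of the primes of $d$ at which it is unramified. The result is a witness ramified at every prime of $d$. Lemma 8 gives $4^{\delta(d)}>4$, proving the claim.

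Apply Lemma 6 with $t=1$ and $c=PP'$, where $o(P)\ne o(P')$. It shows that each order in the spectrum divides a single Fermat number. Write $K^*$ as a product of cyclic groups whose orders are the Fermat numbers. Then $f$ is a sum of real functions of the separate coordinates.

As $f$ takes only two values, it depends on just one coordinate, of order $F$ say. So $N/F$ divides $2^m\pm1$. This forces $F=2^m+1$, and $f$ has Dillon type. ∎

### Odd prime $m$

For $m\le7$ there is no admissible pair, and Theorem 2 follows from Theorem 3. Let $m\ge11$. Then $9\nmid N$, and $m\mid o(l)$ for every prime $l\neq3$ dividing $N$. Every witness is ramified at a minus prime, so Lemma 8 gives $\delta(d)\ge2$ for all nonpure $d$.

Let $d$ have a minus prime factor $\ell$. There are three cases.

(i) *$d$ has a plus prime factor $P\ne3$.* All primes of $d$ other than 3 are free. Multiply $\xi$ by an odd character modulo $\ell$ of 2-power order. If $3\mid d$, also multiply by odd characters of 2-power order modulo 3 and modulo $P$. This gives a witness, so $d$ is nonpure.

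(ii) *$d\mid2^m-1$.* Then $o(d)$ is odd, so $d$ is nonpure.

(iii) *$d=3e$ with $e\mid 2^m-1$.* If $3\in\langle2\rangle_e$, then $d$ is pure by (2). Otherwise some eligible $\theta$ modulo $e$ has $\theta(3)\ne1$, since the eligible characters generate all characters trivial at 2. Choose one ramified at as many primes as possible, and let $l'$ be one of those primes.

Suppose $\theta$ is unramified at a prime $l\mid e$. Take $\eta$ modulo $ll'$, of $m$-power order, trivial at 2 and ramified at both primes. Among the four characters $\theta\eta^j$ with $0\le j\le3$, at most one is unramified at $l$, at most one is unramified at $l'$, and at most one equals 1 at 3. This contradicts maximality. So $\theta$ is a witness for $d$.

Lemma 6 with $(c,t)=(P\ell,1)$ excludes the orders in (i) from the spectrum. With $(c,t)=(\ell,3)$ it excludes those in (ii). If $3\notin\langle2\rangle_e$, the Chinese remainder theorem gives $c\mid e$ with $\omega(c)\le2$ and $3\notin\langle2\rangle_c$. All multiples of $c$ dividing $N$ are nonpure by (i)–(iii), so Lemma 6 with $t=1$ excludes $3e$. Every order in the spectrum is therefore pure, which completes the proof of Theorem 2. ∎

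**Example.** For $n=22$ we have $N=3\cdot23\cdot89\cdot683$. The pure orders are 69 and the divisors of 2049. So a hyper-bent function has the form
$$f(\gamma^t)=f_1(t\bmod2049)+f_2(t\bmod3,\ t\bmod23),$$
where $f_2$ has sum zero in each variable.

On a class modulo 3 where $f_2$ is not identically zero, $f$ depends only on $t\bmod 23$. This cannot happen on all three classes, since $683\nmid|f|$. Hence $f$ either has Dillon type or equals $f_{h,E}(cx)$ for some $c\in K^*$. There are exactly
$$3\,(2^{23}-2)\binom{683}{341}$$
hyper-bent functions on $\mathbb F_{2^{22}}$ with $f(0)=0$ that do not have Dillon type.

## References

[Ca] J. W. S. Cassels, On a conjecture of R. M. Robinson about sums of roots of unity, *J. Reine Angew. Math.* 238 (1969).

[CG] C. Carlet, P. Gaborit, Hyper-bent functions and cyclic codes, *J. Combin. Theory Ser. A* 113 (2006), 466–482.

[ChG] P. Charpin, G. Gong, Hyperbent functions, Kloosterman sums, and Dickson polynomials, *IEEE Trans. Inform. Theory* 54 (2008), 4230–4238.

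[CM] E. Coven, A. Meyerowitz, Tiling the integers with translates of one finite set, *J. Algebra* 212 (1999).

[Ev] R. J. Evans, Pure Gauss sums over finite fields, *Mathematika* 28 (1981).

[EW] P. Erdős, S. S. Wagstaff, Jr., The fractional parts of the Bernoulli numbers, *Illinois J. Math.* 24 (1980), 104–112.

[HP] P. Han, K. Pu, The characterization of hyper-bent function with multiple trace terms in the extension field, arXiv:2407.01946.

[KMNS] A. S. Kuz'min, V. T. Markov, A. A. Nechaev, A. B. Shishkov, Approximation of Boolean functions by monomial functions, *Diskr. Mat.* 18:1 (2006), 9–29.

[LL] P. Langevin, G. Leander, Monomial bent functions and Stickelberger's theorem, *Finite Fields Appl.* 14 (2008).

[LS] G. Lettl, Z.-W. Sun, On covers of abelian groups by cosets, *Acta Arith.* 131 (2008).

[MF] S. Mesnager, J.-P. Flori, Hyperbent functions via Dillon-like exponents, *IEEE Trans. Inform. Theory* 59 (2013), 3215–3232.

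[Mo] K. Momihara, Pure Gauss sums and skew Hadamard difference sets, arXiv:2011.14523.

[T+] C. Tang, P. Han, Q. Wang, J. Zhang, Y. Qi, An open problem on the bentness of Mesnager's functions, arXiv:2109.13421.

[Tu] R. J. Turyn, Character sums and difference sets, *Pacific J. Math.* 15 (1965).

[YG] A. M. Youssef, G. Gong, Hyper-bent functions, *EUROCRYPT 2001*, LNCS 2045, 406–419.
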